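\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{CH}{Convexity Hypothesis (C.H.)}
\newtheorem*{DHyp}{Doubling Hypothesis (D.H.)}
\newtheorem*{sublemma}{Sublemma}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Ms}{M_{\mathrm{str}}}
\newcommand{\lc}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\tG}{\widetilde\Gamma}

\title[Variable convex curves]{Maximal functions and singular integrals\\ along variable convex curves: a short proof}
\author{Claude}
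\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the Seeger--Wainger $L^p$ theorem for variable convex curves in the plane from integration by parts along the curves and one Littlewood--Paley decomposition.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Seeger and Wainger \cite{SW} on maximal functions and singular Radon transforms along variable convex curves. The geometry of the curves enters through two $L^2$ inequalities, each proved by calculus on a single curve.

Fix bounded open sets $\Omega\Subset\Omega_1\Subset\Omega_0$ in $\R^2$. Let $\Gamma(x,t)$, $x\in\Omega_0$, $|t|\le c_0$, be a family of curves with $\Gamma(x,0)=x$. The curves are Lipschitz in $t$, and both $\Gamma$ and $\dot\Gamma=\partial_t\Gamma$ are smooth in $x$, with bounds independent of $t$. Relations involving $t$-derivatives are understood for almost every $t$. Each $\Gamma(\cdot,t)$ maps a neighborhood of $\overline{\Omega}_1$ diffeomorphically into $\Omega_0$, and $\Gamma^*(\cdot,t)$ is its inverse. Given $0<\eps\le c_0$ and a smooth $\omega$ with compact support in $\Omega_0\times[-\eps,\eps]$, put
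\begin{align}
\cM f(x)&=\sup_{0<\rho<\eps}\frac1{2\rho}\int_{-\rho}^{\rho}|f(\Gamma(x,t))|\,dt,\tag{1.1}\\
\cR f(x)&=\mathrm{p.v.}\int f(\Gamma(x,t))\,\omega(x,t)\,\frac{dt}{t},\qquad f\in C^1_c.\tag{1.2}
\end{align}

The hypotheses involve the initial velocity $V(x)=\dot\Gamma(x,0)$. We take it to exist in the sense that, for some $\alpha>0$,
\[
|\dot\Gamma(x,t)-V(x)|\le C|t|^\alpha,\qquad x\in\Omega_1.\tag{1.3}
\]
This convention is discussed after the theorem. Since $\dot\Gamma^*(x,0)=-V(x)$, the two determinants introduced in \cite{SW} are
\[
G(x,t)=\det\big(V(\Gamma(x,t)),\,\dot\Gamma(x,t)\big),\qquad
G^*(x,t)=\det\big(\dot\Gamma^*(x,t),\,V(\Gamma^*(x,t))\big).\tag{1.4}
\]
A function $h$ on an interval is \emph{quasi-monotonic} with constant $\kappa$ if $h'=a+e$, where $a$ does not change sign and $|e|\le\kappa|h|$.

\begin{CH}
On each of $[-c_0,0]$ and $[0,c_0]$, both $G(x,\cdot)$ and $G^*(x,\cdot)$ are quasi-monotonic, with a constant $\kappa$ independent of $x\in\Omega_1$.
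\end{CH}

A continuous function $g$ on $[0,c_0]$, zero at $0$ and positive elsewhere, is \emph{doubling} if for some $A\ge1$
\[
g(t_2)\ge 2g(t_1)\quad\text{whenever } t_2\ge At_1.\tag{1.5}
\]

\begin{DHyp}
For some doubling function $g$ and some $C_0$, both $|G(x,t)|$ and $|G^*(x,t)|$ lie between $C_0^{-1}g(|t|/A)$ and $C_0\,g(A|t|)$ whenever $x\in\Omega_1$.
\end{DHyp}

\begin{thmA}[Seeger and Wainger]
Under (C.H.) and (D.H.) one has
\[
\|\cM f\|_{L^p(\Omega)}\le C_p\|f\|_p\quad(1<p\le\infty),\qquad
\|\cR f\|_{L^p(\Omega)}\le C_p\|f\|_p\quad(1<p<\infty).
\]
\end{thmA}

Condition (1.3) is not listed in \cite{SW}, but it is implicit in the reduction made there to graphs $\Gamma(x,t)=(x_1-t,\gamma(x,t))$. For such graphs it follows from (D.H.), because $G(x,t)=\dot\gamma(\Gamma(x,t),0)-\dot\gamma(x,t)$ and (1.5) bounds $g(t)$ by a multiple of a positive power of $t$. It is preserved by smooth changes of coordinates and by $C^{1,\alpha}$ changes of parameter, and it holds for every smooth $\Gamma$. With no condition on the parametrization both assertions of Theorem A would be false. We show this in \S5, where (1.3) is also relaxed to a Dini condition, which is sharp.

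For the curves $x+(t,u(t))$ the theorem is due to Carlsson et al.\ \cite{C8}, following $L^2$ results of Nagel, Vance, Wainger and Weinberg \cite{NVWW1,NVWW2}. Families invariant under translation in $x_2$ were treated by Seeger \cite{Se} on $L^2$, and by Carbery and P\'erez \cite{CP} on $L^p$ under third order conditions. For curves of finite type see \cite{CNSW}. Other classes of flat curves have been handled by $TT^*$ methods, see \cite{CVWWW,Zh}. The only proof of Theorem A known to us is the one in \cite{SW}. It splits the operators into a low frequency part and a Fourier integral part. The first is treated with the Cotlar--Stein lemma and product Hardy space theory. The second needs several further frequency decompositions and estimates for oscillatory kernels.

None of these tools is used below. From the piece of the operator with $|t|\approx r_j$ we subtract a \emph{convolution} operator, up to a bounded factor, and this settles the low frequencies at once. The difference is governed by the single quantity
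\[
u_j(\xi)=\frac{g(r_j)\,|\xi_2|}{r_j^{-1}+|\xi_1|}.
\]
It is small at frequencies where $u_{j-2}$ is small, and also where $u_{j+2}$ is large. Since $u_j$ decreases geometrically in $j$, a Littlewood--Paley decomposition with one index is enough.

Several ideas are borrowed. Subtracting a model operator and passing from $L^2$ to $L^p$ by a bootstrap is the scheme of Nagel, Stein and Wainger \cite{NSW} and of Duoandikoetxea and Rubio de Francia \cite{DR}; a version of it, credited to Christ, is used in \cite{SW}. Our frequency regions are modifications of the lacunary sectors of \cite{NSW,C8}, which in \cite{SW} are also assembled from dyadic rectangles. The Sublemma in \S4 is a variant of van der Corput's first derivative test. The following change of variable is essentially that of \cite{SW}, where a related idea is attributed to C.~Fefferman.

\subsection*{Straightening the field $V$}
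By (D.H.), $G(\Gamma^*(y,t),t)\neq0$ for $y\in\Omega_1$ and small $t\ne0$, so $V(y)\ne0$. Hence each point of $\overline\Omega$ lies in a set $\Phi(Q)$, where $Q$ is an open disc and $\Phi$ is a diffeomorphism from a neighborhood of $\overline Q$ into $\Omega_1$ with $\partial_1\Phi=V\circ\Phi$. Let $I=[-r_0,r_0]$, with $r_0\le\min\{1,\eps\}$ small. We keep the names $\Gamma=(\Gamma_1,\Gamma_2)$ and $\Gamma^*$ for the curves in the new coordinates, and set
\[
\tG(x,t)=\Gamma^*(x,-t),\qquad
Y_\sigma(x,t)=\big(\Gamma_1(x,t),\,(1-\sigma)x_2+\sigma\Gamma_2(x,t)\big).
\]
Thus $Y_1=\Gamma$, and $Y_0$ is the projection of the curve to the horizontal line through $x$. We may assume $\alpha\le1/2$. We claim that the following hold on $Q\times I$.
\begin{itemize}
\item[(N1)] $|\dot\Gamma_1-1|\le\min\{C|t|^\alpha,1/2\}$.
\item[(N2)] $C^{-1}g(|t|/A)\le|\dot\Gamma_2|\le Cg(A|t|)$.
\item[(N3)] For each $x$, on each half of $I\setminus\{0\}$, we can write $1/\dot\Gamma_2(x,t)=\lambda(t)s(t)$, where $s$ is monotone, $C^{-1}\le|\lambda|\le C$, and $\lambda$ has Lipschitz constant at most $C$.
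\item[(N4)] For $0\le\sigma\le1$ and $t\in I$, the map $Y_\sigma(\cdot,t)$ is injective on $Q$, with Jacobian at least $C^{-1}$.
\end{itemize}
Indeed, now $V=(1,0)$, so (N1) follows from (1.3). Property (N4) holds because $Q$ is convex and $D_xY_\sigma=\mathrm{Id}+O(|t|)$. With $\Delta=\det D\Phi$, the chain rule turns (1.4) into
\[
G(\Phi(x),t)=\Delta(\Gamma(x,t))\,\dot\Gamma_2(x,t),\qquad
G^*(\Phi(x),-t)=\Delta(\tG(x,t))\,\partial_t\tG_2(x,t),\tag{1.6}
\]
which gives (N2). On each half of $I\setminus\{0\}$ the function $G(\Phi(x),\cdot)$ has no zero. By (C.H.), $e^{\pm\kappa t}G$ is therefore monotone there for a suitable choice of sign. So (N3) holds with $s=(e^{\pm\kappa t}G)^{-1}$ and $\lambda=e^{\pm\kappa t}\Delta(\Gamma)$.

Call a family on $Q\times I$ \emph{normalized} if it is $C^1$ in $x$, Lipschitz in $t$, equal to $x$ at $t=0$, and satisfies (N1)--(N4). With $x=\Gamma^*(y,t)$ we have
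\[
D_y\Gamma^*(y,t)=D_x\Gamma(x,t)^{-1},\qquad \dot\Gamma^*(y,t)=-D_x\Gamma(x,t)^{-1}\dot\Gamma(x,t).
\]
Together with (1.6), this shows in the same way that $\tG$ is normalized. It also shows that $\det D_y\tG$ is Lipschitz in $t$.

The part of (1.1) or (1.2) with $|t|\ge r_0$ is bounded on $L^p$ by Minkowski's inequality. A finite partition of unity on $\overline\Omega$ therefore reduces Theorem A to the next statement, in which $t$ is confined to $I$.

\begin{thmB}
Let $\Gamma$ be normalized.

(i) $\cM$ maps $L^p(\R^2)$ boundedly to $L^p(Q)$ for $1<p\le\infty$.

(ii) Suppose that $\tG$ is also normalized and that $\det D_y\tG$ is Lipschitz in $t$, uniformly in $y$. Let $\omega$ be a Lipschitz function on $\R^2\times I$ which vanishes unless $x\in Q$ and $\Gamma(x,t)\in Q$. Then $\cR$ is bounded on $L^p(\R^2)$ for $1<p<\infty$.
\end{thmB}

\begin{remark}
The graphs in Theorem B of \cite{SW} are normalized once $t$ is replaced by $-t$, and the Jacobians in question are $1-\sigma+\sigma\gamma_{x_2}$ and $1-\sigma+\sigma\gamma^*_{y_2}$. So that theorem is included, again with bounds independent of the size of $\ddot\gamma$. Since $s$ may jump in (N3), polygonal curves need no limiting argument.
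\end{remark}

In \S2 we define the model operators and the frequency decomposition. In \S3 we deduce Theorem B from one $L^2$ estimate, Lemma 3.1, which is proved in \S4. The last section concerns (1.3) and is not needed for the proof.

\section{Preliminary decompositions and the model operators}

We use Khinchin's inequality, Riesz--Thorin interpolation for the spaces $L^p(\ell^q)$ \cite{BP}, and three classical facts, valid for $1<p<\infty$. A \emph{dyadic rectangle} is a product of two intervals of the form $\pm(2^l,2^{l+1})$.
\begin{itemize}
\item[(a)] The strong maximal operator $\Ms$ is bounded on $L^p(\R^2)$.
\item[(b)] (Littlewood--Paley; \cite[Ch.~IV, \S5]{St}.) A function equal to a constant $\pm1$ on each dyadic rectangle is an $L^p$ multiplier of norm at most $C_p$.
\item[(c)] (Marcinkiewicz; \cite[Ch.~IV, \S6]{St}.) The same is true of a smooth function $m$ with $|\xi_1^a\xi_2^b\,\partial_1^a\partial_2^bm(\xi)|\le1$ for $a,b\in\{0,1\}$.
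\end{itemize}
We write $\|T\|_p$ for the norm of an operator $T$ on $L^p(\R^2)$.

Let $\Gamma$ be normalized. By (N4) and Minkowski's inequality,
\[
\Big\|\frac1\rho\int_{-\rho}^{\rho}|f(Y_\sigma(\cdot,t))|\,dt\Big\|_{L^p(Q)}\lc\|f\|_p,
\qquad 1\le p\le\infty,\quad \rho\le r_0,\quad 0\le\sigma\le1.\tag{2.1}
\]
Put $r_j=(2A^2)^{-j}r_0$ and, for $j\ge0$, $g_j=g(r_j)$. Then $g_{j+1}\le g_j/2$. For $j\ge2$, (N2) and (1.5) give
\[
|\dot\Gamma_2|\lc g_{j-2}\quad\text{if }|t|\le2r_{j-1},\qquad\qquad
|\dot\Gamma_2|\gtrsim g_{j+2}\quad\text{if }r_{j+1}\le|t|\le r_{j-1}.\tag{2.2}
\]

Choose an even, nonnegative $\beta\in C_c^\infty$, supported in $\{(2A^2)^{-1}<|t|<2A^2\}$, with $\sum_{j\in\Z}\beta(t/r_j)=1$ for $t\neq0$. Let $\phi(t)$ be $\beta(t)$ or $\pm\beta(t)/t$, and let $\phi_j(t)=r_j^{-1}\phi(t/r_j)$. An \emph{amplitude} is a bounded measurable function $w$ on $\R^2\times I$ which vanishes for $x\notin Q$ and is Lipschitz in $t$, uniformly in $x$. We write $w_0=w(\cdot,0)$. For $j\ge2$ define
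\[
T_jf(x)=\int f(\Gamma(x,t))\,w(x,t)\,\phi_j(t)\,dt.
\]
Two choices matter.

\emph{The maximal case:} $\phi=\beta$ and $w=1_Q(x)$. For this choice put $\fM f=\sup_{j\ge2}T_j|f|$. If $\rho\le r_2$, the average in (1.1) is at most
\[
\rho^{-1}\sum_{j:\,r_{j+1}<\rho}r_j\,T_j|f|\lc\fM f
\]
on $Q$. Larger $\rho$ are covered by (2.1). So part (i) of Theorem B reduces to the boundedness of $\fM$.

\emph{The singular case:} $\phi(t)=\beta(t)/t$ and $w=\omega$. The function $1/t-\sum_{j\ge2}\phi_j(t)$ is bounded, so its contribution to $\cR$ is covered by (2.1). As $\phi$ is odd, $\sum_{j=2}^JT_jf$ converges pointwise to the rest of $\cR f$ when $f\in C^1_c$. By Fatou's lemma, part (ii) reduces to a bound for $\sum_{j=2}^JT_j$ independent of $J$.

Fix a real even $\psi\in C_c^\infty(\R)$ with integral $1$, and define
\[
L_jf(x)=\int f(x_1+t,x_2)\phi_j(t)\,dt,\qquad
H_jf(x)=\int L_jf(x_1,x_2+r_jg_jv)\,\psi(v)\,dv.
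\]
The \emph{model operator} $H_j$ has the multiplier $m_j(\xi)=\widehat\phi(-r_j\xi_1)\widehat\psi(r_jg_j\xi_2)$. We define the \emph{error} $E_j$ by
\[
T_j=w_0H_j+E_j.\tag{2.3}
\]

\begin{lemma}
We have $\sup_j|H_jf|\lc\Ms f$. If $\phi$ is odd and $1<p<\infty$, then $\|\sum_{j=2}^JH_j\|_p\lc1$, uniformly in $J$.
\end{lemma}

\begin{proof}
The first claim is clear. If $\widehat\phi(0)=0$, then for $a,b\in\{0,1\}$
\[
|\xi_1^a\xi_2^b\,\partial_1^a\partial_2^bm_j(\xi)|\lc\min\{r_j|\xi_1|,(r_j|\xi_1|)^{-1}\}.
\]
Sum in $j$ and apply (c).
\end{proof}

For $j\ge0$ let $u_j(\xi)=g_j|\xi_2|/(r_j^{-1}+|\xi_1|)$, so that $u_{j+1}\le u_j/2$. To each dyadic rectangle assign the least $k\ge0$ such that $u_k\le1$ on the whole rectangle. Let $\Lambda_k$ be the union of the rectangles to which $k$ is assigned. Each $u_j$ varies by a factor of at most $4$ on a dyadic rectangle. Hence, for $\xi\in\Lambda_k$,
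\[
u_j(\xi)\le2^{k-j}\quad\text{if }j\ge k,\qquad\qquad u_j(\xi)\ge2^{k-j-3}\quad\text{if }0\le j<k.\tag{2.4}
\]
Let $P_k$ be the operator with multiplier $1_{\Lambda_k}$, and let $P_k=0$ for $k<0$. These are mutually orthogonal projections whose sum is the identity on $L^2$.

\begin{lemma}
For $1<p<\infty$,
\[
\Big\|\Big(\sum_k|P_kf|^2\Big)^{1/2}\Big\|_p\lc\|f\|_p,\qquad
\Big\|\sum_kP_kf_k\Big\|_p\lc\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_p.
\]
\end{lemma}

\begin{proof}
By (b), the operators $\sum_k\pm P_k$ are uniformly bounded on $L^p$. Khinchin's inequality gives the first estimate, and the second is its dual.
\end{proof}

\section{$L^p$-boundedness of the error terms}

The main estimate is the following. Its proof is postponed to \S4.

\begin{lemma}
Let $\Gamma$ be normalized and let $w$ be an amplitude. For $j\ge2$ and $k\ge0$,
\[
\|E_jP_k\|_2\lc2^{-\alpha|j-k|}.\tag{3.1}
\]
If $w_0$ is Lipschitz on $\R^2$, the same bound holds with $T_j-H_jw_0$ in place of $E_j$.
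\end{lemma}

We also need a standard vector-valued inequality, cf.\ \cite{NSW,DR}.

\begin{lemma}
Let $X_j$ be linear operators, uniformly bounded on $L^1$. Suppose that $|X_jf|\le\cN F$ whenever $|f|\le F$, where $\cN$ is bounded on $L^q$ for some $1<q<\infty$. Then
\[
\Big\|\Big(\sum_j|X_jf_j|^2\Big)^{1/2}\Big\|_p\lc\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p,\qquad p=\frac{2q}{q+1}.
\]
\end{lemma}

\begin{proof}
On finite sequences the map $(f_j)\mapsto(X_jf_j)$ is bounded on $L^1(\ell^1)$. Taking $F=\sup_j|f_j|$ shows that it is bounded on $L^q(\ell^\infty)$. Interpolate halfway.
\end{proof}

Since $|\phi|\lc\beta$, we always have $|T_jf|\lc\fM f$. By (2.1) and Lemma 2.1, Lemma 3.2 therefore applies to $E_j$ and to $T_j-H_jw_0$, with $\cN=C(\fM+\Ms)$, as soon as $\fM$ is bounded on $L^q$.

\subsection*{The maximal operator}
Consider the maximal case. For $0\le f\in L^2$, (2.3) and Lemma 2.1 give
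\[
\fM f\lc\Ms f+\sum_{n\in\Z}\cG_nf,\qquad \cG_nf=\Big(\sum_{j\ge2}|E_jP_{j+n}f|^2\Big)^{1/2}.\tag{3.2}
\]
By (3.1) and orthogonality,
\[
\|\cG_nf\|_2\lc2^{-\alpha|n|}\|f\|_2,\tag{3.3}
\]
so $\fM$ is bounded on $L^2$.

Suppose $\fM$ is bounded on $L^q$ for some $q\in(1,2]$. By Lemmas 3.2 and 2.2, the $\cG_n$ are uniformly bounded on $L^{2q/(q+1)}$. Interpolation with (3.3) shows that their $L^p$ norms decay geometrically in $|n|$ if $2q/(q+1)<p\le2$. By (3.2), $\fM$ is bounded for these $p$. The infimum $q_0$ of the exponents in $(1,2]$ for which $\fM$ is bounded thus satisfies $q_0\le2q_0/(q_0+1)$, which forces $q_0=1$. Interpolation with the trivial $L^\infty$ bound covers $p>2$. This proves part (i) of Theorem B.

\subsection*{The singular Radon transform}
Now consider the singular case. By Lemma 2.1 it is enough to bound
\[
\sum_{j=2}^JE_j=\sum_{m,n\in\Z}\cE_{m,n},\qquad \cE_{m,n}=\sum_{j=2}^JP_{j+m}E_jP_{j+n}.\tag{3.4}
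\]
The substitution $y=\Gamma(x,t)$, followed by $t\mapsto-t$, gives
\[
T_j^*f(y)=\int f(\tG(y,t))\,\widetilde w(y,t)\,\phi_j(-t)\,dt,\qquad
\widetilde w(y,t)=1_Q(y)\,\overline{\omega(\tG(y,t),-t)}\,\det D_y\tG(y,t).
\]
Here $\widetilde w$ is an amplitude, $\widetilde w_0=\overline{w_0}$ is Lipschitz, and the model operator formed with $\phi(-t)$ is $H_j^*$. Thus $E_j^*=T_j^*-H_j^*\widetilde w_0$ is an operator of the kind in the second part of Lemma 3.1, for the family $\tG$. Hence (3.1) holds for $P_kE_j$ as well as for $E_jP_k$. By orthogonality,
\[
\|\cE_{m,n}\|_2\le\sup_j\|P_{j+m}E_jP_{j+n}\|_2\lc2^{-\alpha\max\{|m|,|n|\}}.\tag{3.5}
\]

The maximal operators $\fM$ of $\Gamma$ and of $\tG$ are now known to be bounded on every $L^q$, $q>1$. So the conclusion of Lemma 3.2 holds for $E_j$ and for $E_j^*$ whenever $1<p<2$. With the two inequalities of Lemma 2.2, this bounds $\cE_{m,n}$ and $\cE_{m,n}^*$ on $L^p$ for $1<p<2$, uniformly in $m$, $n$ and $J$. By duality, $\|\cE_{m,n}\|_p\lc1$ for all $1<p<\infty$. Interpolation with (3.5) yields
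\[
\|\cE_{m,n}\|_p\lc2^{-\delta(|m|+|n|)},\qquad \delta=\delta(p)>0.
\]
Summing in (3.4) proves part (ii) of Theorem B. \qed

\section{Proof of Lemma 3.1}

By (2.1) we may assume $|j-k|\ge3$. By density it suffices to estimate $\|E_jf\|_2$ when $\widehat f\in C_c^\infty(\Lambda_k)$ and $\|f\|_2=1$. We write $r=r_j$ and omit the arguments $(x,t)$ of $\Gamma$, $Y_\sigma$ and $w$.

\subsection*{The case $k\le j-3$}
By (2.4), $u_j\le u_{j-2}\lc2^{k-j}$ on the support of $\widehat f$. The multiplier of $L_j-H_j$ is bounded by a constant times $rg_j|\xi_2|/(1+r|\xi_1|)=u_j(\xi)$. So it suffices to estimate $T_jf-w_0L_jf$.

For $x\in Q$ let $\theta=\Gamma_1-x_1$. By (N1), $t\mapsto\theta$ is an increasing bi-Lipschitz map of $\{|t|\le2r_{j-1}\}$ onto an interval containing the support of $\phi_j$. Using it to change variables in $L_j$, we get $T_j-w_0L_j=R_j+w_0D_j$, where
\[
R_jf=\int f(\Gamma)\big[w\,\phi_j(t)-w_0\,\phi_j(\theta)\dot\theta\,\big]\,dt,\qquad
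D_jf=\int\big[f(\Gamma)-f(Y_0)\big]\phi_j(\theta)\,\dot\theta\,dt.
\]
Both integrals are over $|t|\le2r_{j-1}$. In this range $w-w_0=O(r)$, $\dot\theta-1=O(r^\alpha)$ and $\theta-t=O(r^{1+\alpha})$. The bracket in $R_j$ is therefore $O(r^{\alpha-1})$. By (2.1), and because $k\ge0$,
\[
\|R_j\|_2\lc r^\alpha\le2^{-\alpha j}\le2^{-\alpha(j-k)}.\tag{4.1}
\]

To estimate $D_j$, define a Schwartz function $F$ by $\widehat F=\widehat f/(r^{-1}+i\xi_1)$, so that $f=r^{-1}F+\partial_1F$. Put $h=F(\Gamma)-F(Y_0)$. By the chain rule,
\[
\big[f(\Gamma)-f(Y_0)\big]\dot\theta=r^{-1}h\,\dot\theta+\dot h-\dot\Gamma_2\,\partial_2F(\Gamma).
\]
Integrating the term with $\dot h$ by parts, we obtain
\[
D_jf=\int h\,\big[r^{-1}\phi_j(\theta)-\phi_j'(\theta)\big]\dot\theta\,dt-\int\dot\Gamma_2\,\partial_2F(\Gamma)\,\phi_j(\theta)\,dt.
\]
The bracket here is $O(r^{-2})$. By (2.2) we have $|\dot\Gamma_2|\lc g_{j-2}$, hence $|\Gamma_2-x_2|\lc rg_{j-2}$ and
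\[
|h|\lc rg_{j-2}\int_0^1|\partial_2F(Y_\sigma)|\,d\sigma.
\]
Now (2.1) and Plancherel's theorem give
\[
\|D_jf\|_{L^2(Q)}\lc g_{j-2}\|\partial_2F\|_2\lc\sup_{\Lambda_k}u_{j-2}\lc2^{k-j}.
\]
This proves (3.1) in the present case.

\subsection*{The case $k\ge j+3$}
Convexity is used only here, through the following inequality.

\begin{sublemma}
Let $s$ be monotone on an open interval $K$, with $|s|\le S$. If $h$ is Lipschitz and compactly supported in $K$, then
\[
\Big|\int s\dot h\,dt\Big|^2\le4S\int|h|\,|s\dot h|\,dt.
\]
\end{sublemma}

\begin{proof}
The measure $ds$ has one sign and mass at most $2S$. Integrate by parts, apply the Cauchy--Schwarz inequality, and integrate by parts again:
\[
\Big|\int s\dot h\,dt\Big|^2=\Big|\int h\,ds\Big|^2\le2S\Big|\int|h|^2\,ds\Big|
=4S\Big|\int s\,\mathrm{Re}(\overline h\,\dot h)\,dt\Big|.\qedhere
\]
\end{proof}

This time define the Schwartz function $F$ by $\widehat F=\widehat f/(i\xi_2)$, so that $f=\partial_2F$, and put
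\[
U=g_{j+2}^{-1}\big(r^{-1}|F|+|\partial_1F|\big).
\]
By Plancherel's theorem and (2.4),
\[
\|U\|_2\lc\sup_{\Lambda_k}u_{j+2}^{-1}\lc2^{j-k}.\tag{4.2}
\]
Since $|\xi_2m_j(\xi)|\lc(rg_j)^{-1}$, we have
\[
\|H_jf\|_2=\|H_j\partial_2F\|_2\lc(rg_j)^{-1}\|F\|_2\le\|U\|_2.\tag{4.3}
\]

It remains to estimate $T_jf$. Fix $x\in Q$, and let $K$ be one of the two intervals $\pm(r_{j+1},r_{j-1})$, whose union contains the support of $\phi_j$. Take $\lambda$ and $s$ from (N3). By (2.2), $|s|\le S:=C/g_{j+2}$ on $K$. Put
\[
h=\lambda\,w\,\phi_j\,F(\Gamma)\qquad\text{on }K.
\]
The factor $\lambda w\phi_j$ is $O(r^{-1})$ and its $t$-derivative is $O(r^{-2})$. Moreover $\lambda s\dot\Gamma_2=1$ and $|\dot\Gamma_1|\le2$. The chain rule therefore gives
\[
s\dot h=w\,\phi_j\,f(\Gamma)+O\big(r^{-1}U(\Gamma)\big),\qquad S|h|\lc U(\Gamma).
\]
By the Sublemma and the Cauchy--Schwarz inequality,
\[
\Big|\int_Kw\,\phi_j\,f(\Gamma)\,dt\Big|^2
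\lc\Big|\int_Ks\dot h\,dt\Big|^2+\Big(\frac1r\int_KU(\Gamma)\,dt\Big)^2
\lc\frac1r\int_K\big(U|f|+U^2\big)(\Gamma)\,dt.
\]
Add the estimates for the two intervals, integrate in $x$, and use (2.1) with $p=1$. By (4.2),
\[
\|T_jf\|_2^2\lc\|U\|_2+\|U\|_2^2\lc2^{j-k}.
\]
As $\alpha\le1/2$, this and (4.3) complete the proof of (3.1).

\subsection*{The operator $T_j-H_jw_0$}
Let $w_0$ be Lipschitz. The convolution kernel of $H_j$ has bounded $L^1$ norm and is supported within $O(r)$ of the origin. Hence $\|H_jw_0-w_0H_j\|_2\lc r\le2^{k-j}$, which settles the case $k\le j-3$. If $k\ge j+3$, write $w_0f=\partial_2(w_0F)-(\partial_2w_0)F$. As in (4.3),
\[
\|H_j(w_0f)\|_2\lc\big((rg_j)^{-1}+1\big)\|F\|_2\lc\|U\|_2,
\]
and $T_jf$ has already been estimated. Lemma 3.1 is proved, and with it Theorems B and A. \qed

\section{The condition on the parametrization}

Let $\eta$ be continuous and nondecreasing on $[0,c_0]$, with $\eta(0)=0$ and $\eta(t)\ge t$. Consider, in place of (1.3), the condition
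\[
|\dot\Gamma(x,t)-V(x)|\le C\eta(|t|).\tag{5.1}
\]

\begin{proposition}
(i) If $\int_0^{c_0}\eta(t)\,dt/t<\infty$, then Theorem A holds under (5.1).

(ii) If the integral diverges, there is a $C^1$ family satisfying (5.1), (C.H.) and (D.H.) for which $\cR$ is unbounded on every $L^p$.

(iii) There is a Lipschitz family, differentiable at $t=0$ and satisfying (C.H.) and (D.H.), for which $\cM$ is unbounded on $L^p$ for every $p<\infty$.
\end{proposition}

\begin{proof}
(i) Now (N1) holds with $\eta(|t|)$ in place of $|t|^\alpha$, and the numbers $\eta_j=\eta(r_{j-2})$ are summable. In \S4 only (4.1) is affected. It becomes $\|R_j\|_q\lc\eta_j$ for $1\le q\le\infty$, and we still have $\|(E_j-R_j)P_k\|_2\lc2^{k-j}$ for $k\le j-3$.

Fix the exponent $p\in(1,\infty)$ for which a bound is to be proved. By interpolation there is $\delta\in(0,1/2]$ such that $\|(E_j-R_j)P_k\|_p\lc2^{-\delta(j-k)}$ for $k\le j-3$. In the singular case we choose $\delta$ so that the corresponding bound for $E_j^*$ also holds on $L^{p'}$. Let $\Pi_j$ be the sum of those $P_k$ with $k\le j-3$ and $2^{-\delta(j-k)}<\eta_j$. By (b), $\|\Pi_j\|_p\lc1$. Hence $\|E_j\Pi_j\|_p\lc\eta_j$, and in the singular case also $\|\Pi_jE_j\|_p\lc\eta_j$.

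These norms are summable. We may therefore replace $E_j$ by $E_j(1-\Pi_j)$ in the maximal case, and by $(1-\Pi_j)E_j(1-\Pi_j)$ in the singular case. This only deletes terms from $\cG_n$ and $\cE_{m,n}$. For the pairs $(j,k)$ that remain, Lemma 3.1 holds with $\delta$ in place of $\alpha$. Each step of \S3 then goes through.

(ii) Let $\Gamma(x,t)=x+(\theta(t),t^2)$, where $\theta$ is Lipschitz, $\theta(0)=0$ and $\theta'(0)=1$. Then $G=G^*=2t$, so (C.H.) and (D.H.) hold for every such $\theta$. Take $\omega(x,t)=\omega_0(t)$ for $x\in\Omega$, with $\omega_0=1$ on $[-\eps/2,\eps/2]$. Testing on functions equal to $e^{iNx_1}$ on $\Omega_0$ shows that $\cR$ can be bounded only if
\[
\mu(\theta,N)=\mathrm{p.v.}\int e^{iN\theta(t)}\omega_0(t)\,\frac{dt}t
\]
is bounded in $N$.

Let $\eta_*=\frac14\min\{\eta,1\}$, $\theta_0(t)=t$ and $N_0=1$. Define inductively
\[
\theta_\nu(t)=\theta_{\nu-1}(t)+N_\nu^{-1}b_\nu(t)\sin(N_\nu t).
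\]
Here $b_\nu\in C_c^\infty(0,\eps/2)$ is supported to the left of $1/N_{\nu-1}$ and of the earlier supports, with $0\le b_\nu\le\eta_*$ and $\int b_\nu\,dt/t\ge\nu$. The number $N_\nu\ge\nu$ is chosen next. We require $|b_\nu'|\le N_\nu\eta_*$, so that $|\theta_\nu'(t)-1|\le2\eta_*(|t|)\le1/2$.

As $N_\nu\to\infty$, the numbers $\mu(\theta_0,N_\nu)$ stay bounded, and $\mu(\theta_{\nu-1},N_\nu)-\mu(\theta_0,N_\nu)\to0$ by nonstationary phase. By periodic averaging, $\mu(\theta_\nu,N_\nu)-\mu(\theta_{\nu-1},N_\nu)$ tends to
\[
\int\frac1{2\pi}\int_0^{2\pi}e^{iv}\big(e^{ib_\nu(t)\sin v}-1\big)\,dv\,\frac{dt}t
=-\int\frac1{2\pi}\int_0^{2\pi}\sin v\,\sin\big(b_\nu(t)\sin v\big)\,dv\,\frac{dt}t\le-\frac\nu4.
\]
So we can choose $N_\nu$ with $|\mu(\theta_\nu,N_\nu)|\ge\nu/4-C$, where $C$ is independent of $\nu$. The limit $\theta=\lim\theta_\nu$ is $C^1$ and gives (5.1). It differs from $\theta_\nu$ only on $(0,1/N_\nu)$, and there by at most $t$. Hence $|\mu(\theta,N_\nu)|\ge\nu/4-C-1$, which is unbounded.

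(iii) We use a family of the same form. Let $J$ run through the large powers of $2$. Choose a Lipschitz function $\theta(t)=t+O(t^2)$ such that, for $J\le j<2J$,
\[
16^J\theta(t)\in j/J+\Z\quad\text{on at least a quarter of }[2^{-j-1},2^{-j}].
\]
A continuous staircase with steps of height $16^{-J}$ does this, since $16^{-J}\le t^2$ on that interval. Let $f_J$ be the indicator function of $\{x\in\Omega_0:16^Jx_1\in[0,1/J)+\Z\}$, so that $\|f_J\|_p\lc J^{-1/p}$. For each $x\in\Omega$ there is $j\in[J,2J)$ with $16^Jx_1+j/J\in[0,1/J)+\Z$. Taking $\rho=2^{-j}$ in (1.1) gives $\cM f_J(x)\ge1/16$.
\end{proof}

\end{document}
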